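\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\czt}{\mathbb{C}^{3}/\mathbb{Z}_{3}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ddc}{dd^{c}}

\title{\bf Exact Volume Scaling of Isometry Breaking in Local D-brane Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the isometries of a local D-brane geometry are broken by the Ricci-flat K\"ahler metric of a compactification of volume $\V$. We use the full non-linear equations and make no assumption on the size of the bulk modes. On a Calabi-Yau cone the breaking is controlled by the long scalar harmonics of the base; for cones over K\"ahler-Einstein del Pezzo surfaces this forces $U(1)$ breaking to fall faster than $\V^{-1/2}$. On $\czt$, singular or resolved, $SU(3)$ is broken at order $\V^{-1/3}$ by a $\mathbf{27}$ alone, an octet first arises at $\V^{-2/3}$, and $U(1)$ is first broken at $\V^{-5/6}$. We prove that these orders are attained in an explicit compactification. Gauge invariance then excludes the Yukawa operators previously expected at order $\V^{-1/3}$, and bounds the ratio of the lightest to the heaviest up-type mass by $O(\V^{-1})$.
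\end{abstract}

\section{Introduction}

In bottom-up model building \cite{bottomup,realistic} the Standard Model lives on D-branes in a small region of the extra dimensions, and its couplings are first computed in a non-compact geometry. The isometries of that geometry act as flavour symmetries. They constrain the spectrum: in a class of del Pezzo models they leave the lightest up-type quark massless \cite{radfermion}. It was argued in \cite{gaugelocal} that compactification gauges these symmetries and breaks them spontaneously, with Kaluza-Klein modes of the metric as the flavons. The breaking is then suppressed by a power of the volume $\V$ in string units, and the phenomenology depends on which power this is.

For $\czt$, with isometry group $SU(3)\times U(1)$, the powers were estimated by Maharana \cite{source}, using the perturbation theory of \cite{Gandhi}. He found $SU(3)$ breaking at order $\V^{-1/3}$ by flavons with Dynkin labels $(1,1)$ and $(2,2)$, and $U(1)$ breaking at order $\V^{-1/2}$. The octet $(1,1)$ gave corrections to the Yukawa couplings at order $\V^{-1/3}$. That analysis kept every growing solution of the linearised Einstein equations, and assumed that the bulk excites all of them with comparable strength.

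In this paper we shall remove both the linearisation and the assumption, by working with the actual Ricci-flat K\"ahler metric of a compact Calabi-Yau. The answer changes, since most of the linearised modes are never excited. Our results are the following.
\begin{itemize}
\item At a singularity modelled on any Calabi-Yau cone with smooth base, a connected group $G$ of holomorphic isometries is preserved up to $O(\V^{-\nu_G/6})$. The exponent $\nu_G$ is read off from the \emph{scalar} spectrum of the base (section \ref{seccone}).
\item On $\czt$ there is one flavon for each representation $(p,q)$ with $p,q\geq2$ and $p\equiv q$ mod 3, and no others. It scales as $\V^{-(p+q-2)/6}$. For the resolved singularity we obtain the metric through order $\V^{-5/6}$, with an error bound (section \ref{secczt}).
\item On a partial resolution of $T^6/\ZZ_3$ all these flavons are non-zero for almost every K\"ahler class. The exponents for $\czt$ are therefore optimal (section \ref{secczt}).
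\item Given the gauge invariance argument of \cite{source}, symmetry breaking in the Yukawa couplings is $O(\V^{-2/3})$, and the lightest quark stays massless up to $O(\V^{-1})$ (section \ref{secop}).
\end{itemize}

Several ingredients are due to others. Convergence of compact Calabi-Yau metrics to the cone at some positive rate was proved in \cite{HeinSun}, and extended in \cite{CSZ}. The existence of complete asymptotic expansions, on resolutions as well, was shown in \cite{Benabida}, without tracking which powers occur. The division of harmonics into short and long ones is familiar from AdS/CFT \cite{Ceresole,EST}, and the flavour exponent of the conifold was found by an operator analysis in \cite{AAB}. The idea of improving a glued metric with the Taylor coefficients of the orbifold metric appears in \cite{Biquard,ALM}. Periodic Green sums were shown to give the leading correction to Kummer K3 metrics in \cite{FLXY}. That paper also announces a convergent series for the resolved $T^6/\ZZ_3$, in a companion manuscript which we have not seen. What we add is the non-linear bound on isometry breaking, the exact exponents for $\czt$ with the proof that they are attained, and their consequences for the open string sector. As in \cite{source}, fluxes and warping are not included.

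\section{Breaking of Isometries on Calabi-Yau Cones}
\label{seccone}

We write $\omega=\ddc K=\frac i2\partial\bar\partial K$ and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$. Estimates always include derivatives: $f=O(r^\gamma)$ means $|\nabla^kf|\leq C_kr^{\gamma-k}$ for each $k$.

Let $C$ be a Calabi-Yau cone of complex dimension three with smooth base, and $\omega_C=\ddc r^2$ its K\"ahler form. It carries the holomorphic Euler field $\E^i=g^{i\bar j}\partial_{\bar j}r^2$, which obeys $\nabla_i\E^j=\delta_i^j$ and $\E+\bar\E=r\partial_r$. The Reeb field $i(\E-\bar\E)$ generates the R-symmetry, which for $\czt$ is the $U(1)$ of \cite{source}.

\subsection*{Short and Long Harmonics}

The homogeneous harmonic functions of positive degree have a basis with
\be
 \E f=pf,\qquad \bar\E f=qf .
\ee
The real numbers $p,q$ determine the degree $p+q$ and the charge $Q=p-q$. The corresponding eigenvalue of the Laplacian on the base is $(p+q)(p+q+4)$.

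Ricci flatness gives $g^{i\bar j}\nabla_i\nabla_{\bar j}\nabla_{\bar k}f=\nabla_{\bar k}\Delta f=0$. Differentiating $\bar\E f=qf$ gives $\bar\E^{\bar j}\nabla_{\bar j}\nabla_{\bar k}f=(q-1)\nabla_{\bar k}f$. Integration by parts therefore yields
\be
 \int_{r<1}|\bar\nabla f|^2=\frac q2\int_{r=1}|f|^2,\qquad
 \int_{r<1}|\bar\nabla\bar\nabla f|^2=\frac{q-1}2\int_{r=1}|\bar\nabla f|^2 ,
\ee
with no contribution from the tip. There are thus three possibilities.
\begin{enumerate}
\item $q=0$, and $f$ is holomorphic.
\item $q=1$, and $V^i=g^{i\bar j}\partial_{\bar j}f$ is a holomorphic vector field. It satisfies
\be\label{short}
 V(r^2)=\bar\E f=f,\qquad \nabla_iV^i=\Delta f=0 .
\ee
\item $q>1$.
\end{enumerate}
The same holds for $p$ by conjugation. We call a harmonic \emph{long} if $p,q>1$, and \emph{short} otherwise. Added to the K\"ahler potential, a short harmonic is either a K\"ahler transformation or an infinitesimal change of coordinates.

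Let $G$ be a compact connected group of holomorphic isometries of $C$ that preserve $r$. We denote the average over $G$ by $\langle\,\cdot\,\rangle$ and define
\be\label{nu}
 \nu_G=\min\{\,p+q-2\ :\ f\neq0\text{ is a long harmonic with }\langle f\rangle=0\,\}.
\ee

\subsection*{Non-linear Analysis}

Consider a Ricci-flat K\"ahler metric $\omega=\ddc K$ near the tip, with $K$ bounded and
\be\label{conical}
 \omega-\omega_C=O(r^\lambda)\quad\text{for some }\lambda>0 .
\ee
This holds, in suitable holomorphic coordinates, for the Ricci-flat metric in an ample class on a projective Calabi-Yau variety whose singularity is locally biholomorphic to $C$ \cite{HeinSun,CSZ}. For orbifolds it holds in every K\"ahler class \cite{Joyce}.

We shall use one standard fact (Proposition 2.9 of \cite{HeinSun}). Suppose $u$ is bounded and $\Delta_Cu=O(r^{\gamma-2})$, where $\gamma>0$ is not the degree of a harmonic. Then
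\be\label{fact}
 u=(\text{a finite sum of harmonics of degree less than }\gamma)+O(r^\gamma).
\ee
Decrease $\lambda$ so that $\lambda<1$ and $2+\lambda$ is not a degree, and apply this to $K-r^2$. By \eqref{conical} the harmonics that appear are annihilated by $\ddc$ and can be dropped. So we may take $K=r^2+O(r^{2+\lambda})$.

We first simplify the volume form. The function $F=\log(\omega^3/\omega_C^3)$ is pluriharmonic and vanishes at the tip. Since $\E^i\bar\E^{\bar j}\partial_i\partial_{\bar j}f=pqf$, its leading term is $h+\bar h$ with $h$ holomorphic, of some degree $d\geq1$. The vector field $h\E$ has divergence $(d+3)h$. Pulling back by the time-one flow of $-(h\E+\bar h\bar\E)/(d+3)$ therefore removes this term, and it preserves $K=r^2+O(r^{2+\lambda})$. The degrees form a discrete set, so after finitely many steps $F=O(r^{\nu_G+1})$.

Now let $K^\perp=K-\langle K\rangle$. Suppose that $K^\perp=O(r^\gamma)$ with $2+\lambda\leq\gamma<2+\nu_G$. We differentiate the exact equation $\omega^3=e^F\omega_C^3$ along a generator $\xi$ of $G$. As $\xi$ is holomorphic and preserves $\omega_C$, the result is the \emph{linear} equation
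\be
 \Delta_\omega(\xi K^\perp)=\xi F .
\ee
The coefficients of $\Delta_\omega$ and $\Delta_C$ differ by $O(r^\lambda)$, so $\xi\Delta_CK^\perp=O(r^{\gamma+\lambda-2})$ for every $\xi$. On an orbit of a compact connected group, a function with zero average is bounded by its derivatives along the group. Hence $\Delta_CK^\perp=O(r^{\gamma+\lambda-2})$.

Choose $\gamma'\in(\gamma+\lambda/2,\gamma+\lambda)$ which is not a degree. By \eqref{fact}, $K^\perp$ equals a finite sum of terms $f+\bar f$, up to $O(r^{\gamma'})$. Each $f$ is a harmonic with $p\geq q$, $p+q\geq\gamma$ and $\langle f\rangle=0$. By \eqref{nu}, those of degree below $2+\nu_G$ are short. If $q=0$ we subtract $f+\bar f$ from $K$. If $q=1$ we pull back by the time-one flow of $-(V+\bar V)$. By \eqref{short} this flow preserves $\omega_C^3$, and hence the bound on $F$. It changes $K$ by
\be
 -(f+\bar f)+O(r^{\gamma+\lambda})+O(r^{2\gamma-2}),
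\ee
and $2\gamma-2\geq\gamma+\lambda$. We have thus improved $\gamma$ to $\min(\gamma',2+\nu_G)$.

After finitely many repetitions we arrive at the following result. \emph{For every Ricci-flat K\"ahler metric with bounded potential that obeys \eqref{conical}, there are holomorphic coordinates in which}
\be\label{main}
 \omega=\langle\omega\rangle+O(r^{\nu_G}).
\ee
The invariant part $\langle\omega\rangle$ may differ from the cone at a much lower order. The argument shows that non-linear terms cannot turn this difference into symmetry breaking.

\subsection*{Strength of the Breaking}

Multiplying the K\"ahler class by $L^2$ multiplies the Ricci-flat metric by $L^2$, and $\V\propto L^6$. Along a ray in the K\"ahler cone, the breaking of $G$ at a string length from the tip is therefore $O(\V^{-\nu_G/6})$.

A long harmonic has $p+q-2=|Q|+2(\min(p,q)-1)>|Q|$. Consider the cone obtained by collapsing the zero section of the canonical bundle of a K\"ahler-Einstein del Pezzo surface. These surfaces are $\PP^2$, $\PP^1\times\PP^1$ and $dP_3,\dots,dP_8$ \cite{Tian}. The fibre coordinate has the same charge as the holomorphic three-form, namely 3, so $Q\in3\ZZ$. Hence
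\be
 \nu_{U(1)}>3 ,
\ee
and in all these geometries $U(1)$ breaking falls strictly faster than $\V^{-1/2}$.

On $\czt$ the harmonics are polynomials of bidegree $(p,q)$ with $p\equiv q$ mod 3. The lowest long one is $(2,2)$, and the lowest charged long one is $(5,2)$.

On the conifold the eigenvalues are $6j_1(j_1+1)+6j_2(j_2+1)-Q^2/3$, where $Q\in\frac32\ZZ$ and the $j_i-|Q|/3$ are non-negative integers \cite{Ceresole}. The cone over $\PP^1\times\PP^1$ retains $Q\in3\ZZ$. For $Q=0,\frac32,3$ the lowest long harmonics have $j_1=j_2=1,\frac32,2$, with eigenvalues $24,\frac{177}4,69$. Higher charges do not compete, because $p+q-2>|Q|$. Table \ref{tab} collects the exponents. The value $2\sqrt7-4$ agrees with \cite{AAB}.

\begin{table}[ht]
\caption{Exponents $\nu_G$. The breaking of $G$ is $O(\V^{-\nu_G/6})$.}
\label{tab}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Singularity & Non-abelian flavour group & $U(1)$\\ \hline
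$\czt$ & $2$ & $5$\\ \hline
conifold & $2\sqrt7-4$ & $\frac12\sqrt{193}-4$\\ \hline
cone over $\PP^1\times\PP^1$ & $2\sqrt7-4$ & $\sqrt{73}-4$\\ \hline
cone over $dP_n$, $3\leq n\leq8$ & (none) & $>3$\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Flavon Vevs on $\czt$}
\label{secczt}

Let $(X_0,\omega_0)$ be a compact Ricci-flat Calabi-Yau orbifold whose singular points are of type $\czt$.

\subsection*{The Singular Geometry}

Near a singular point $\omega_0$ lifts to a real analytic metric on a ball in $\mathbb{C}^3$, with a $\ZZ_3$-invariant potential $K_0(z,\bar z)$. We use Bochner's coordinates \cite{Bochner}. Normalise the metric at the origin, remove the purely holomorphic and antiholomorphic terms of $K_0$, and take $\partial_{\bar j}K_0(z,0)$ as the new $z^j$. These steps commute with $\ZZ_3$, fix the coordinates up to $U(3)$, and give
\be\label{bochner}
 K_0=r^2+\sum_{p,q\geq2,\ p\equiv q\ (3)}K_{pq},
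\ee
where $r^2=|z|^2$ and $K_{pq}$ has bidegree $(p,q)$. The function $\log\det\partial\bar\partial K_0$ is pluriharmonic and vanishes at $\bar z=0$. It is therefore zero, and Ricci flatness reads $\det\partial\bar\partial K_0=1$.

Write $K_{pq}=\Phi_{pq}+r^2N_{pq}$, where $\Box\Phi_{pq}=0$ and $\Box=\partial_i\partial_{\bar i}$. Assign to $K_{pq}$ the \emph{weight} $p+q-2$. The determinant equation expresses $\Box K_{pq}$ through quadratic and cubic products of lower terms, with the same total weight. For a harmonic polynomial $H$ of degree $n$,
\be\label{box}
 \Box(r^{2k}H)=k(k+n+2)\,r^{2k-2}H .
\ee
So the map $N\mapsto\Box(r^2N)$ is invertible. By induction every $N_{pq}$ is a universal $U(3)$-covariant polynomial in the $\Phi$'s of lower weight.

The $\Phi_{pq}$ thus determine the local metric completely, and they are the flavon vevs. Each has Dynkin label $(p,q)$ and charge $p-q$. Under $\omega_0\to L^2\omega_0$ the coordinates scale by $L$, so along a ray in the K\"ahler cone the coefficients obey exactly
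\be\label{scaling}
 \Phi_{pq}\propto\V^{-(p+q-2)/6},\qquad p,q\geq2,\quad p\equiv q\ \text{mod }3 .
\ee
Through weight five,
\be\label{jet}
\begin{gathered}
 K_0=r^2+P_2+P_4+P_5+O(r^8),\\
 P_2=\Phi_{22},\qquad P_4=\Phi_{33}+r^2N_{33},\qquad P_5=\Phi_{52}+\Phi_{25}.
\end{gathered}
\ee
The weight is the label $l$ of \cite{source}. Of the tensor harmonics listed there for $l\leq4$, only $(2,2)$ at $l=2$ and $(3,3)$ at $l=4$ are independent modes of a Calabi-Yau metric. In particular the octet at $l=2$ and all the charged modes at $l=3$ are absent.

An octet does appear at second order. The weight four equation is $\Box P_4=\frac12\partial_i\partial_{\bar j}P_2\,\partial_j\partial_{\bar i}P_2$. Applying $\Box$ again gives $\Box^2P_4=T_{i\bar j}z^i\bar z^j$, where
\be\label{T}
 T_{i\bar j}=(\partial_i\partial_a\partial_{\bar b}\partial_{\bar c}\Phi_{22})\,
 (\partial_{\bar j}\partial_{\bar a}\partial_b\partial_c\Phi_{22})
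\ee
is the square of the curvature at the singular point. Let $\hat T$ be its traceless part. By \eqref{box} the octet in $P_4$ is $\frac1{60}r^4\hat T_{i\bar j}z^i\bar z^j$, and it scales as $\V^{-2/3}$.

\subsection*{The Resolved Geometry}

The local resolution has the potential $K_a(r^2)$ with $r^2K_a'=(r^6+a^6)^{1/3}$ \cite{Calabi}. Good coordinates near the exceptional $\PP^2$ are $(w,\xi)$, where $z=w^{1/3}(1,\xi)$. The Laplacian is
\be
 \Delta_a=\frac{r^2}{(r^6+a^6)^{1/3}}\Big(\Box+\frac{a^6}{r^8}\,\E\bar\E\Big),\qquad \E=z^i\partial_i .
\ee
Set $x=r^6/a^6$ and $\theta=3x\,d/dx$. The function $F_{pq}(x)\Phi_{pq}$ is harmonic if
\be
 x\,\theta(\theta+p+q+2)F_{pq}+(\theta+p)(\theta+q)F_{pq}=0 .
\ee
For $p\geq q$ the regular solution which tends to one at infinity is\footnote{The Laplace equation on this space was studied, in the context of warp factors, in \cite{KK}.}
\be\label{hyper}
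\begin{gathered}
 F_{pq}=C_{pq}\,x^{-q/3}\,{}_2F_1\Big(-\frac q3,\frac{p+2}3;1+\frac{p-q}3;-x\Big),\\
 C_{pq}=\frac{\Gamma(\frac{p+2}3)\,\Gamma(\frac{p+3}3)}{\Gamma(\frac{p-q+3}3)\,\Gamma(\frac{p+q+2}3)} .
\end{gathered}
\ee
The product $F_{pq}\Phi_{pq}$ is smooth on the resolution, because both $x$ and $r^{-2q}\Phi_{pq}=w^{(p-q)/3}\Phi_{pq}(1,\xi)/(1+|\xi|^2)^q$ are. We need $C_{22}=4\pi/(9\sqrt3)$ and $C_{52}=40\pi/(81\sqrt3)$.

Now keep $\omega_0$ fixed and blow up any subset of the singular points to divisors $D_j$ with radii $a_j=s_ja$. The $s_j>0$ are fixed and $a$ is small. Let $\omega$ be the Ricci-flat metric in the class $[\omega_0]-\frac\pi3\sum a_j^2[D_j]$. We prove in the appendix that, for every $\eta>0$ and for $r$ up to any fixed multiple of $a$,
\be\label{inner}
 \omega=\ddc\Big(K_{a_j}+F_{22}\Phi_{22}+u_4+F_{52}(\Phi_{52}+\Phi_{25})\Big)+O(a^{6-\eta}).
\ee
The flavons are those of $\omega_0$ at the $j$-th point. The error is measured in the local metric, and each derivative costs a factor $1/a$. The three corrections have relative sizes $a^2$, $a^4$ and $a^5$. The function $u_4$ is a $U(3)$-covariant sum of a term linear in $\Phi_{33}$ and a term quadratic in $\Phi_{22}$, so it is $U(1)$ invariant.

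We also prove that, on compact sets away from the blown-up points,
\be\label{outer}
 \omega=\omega_0+\ddc\big(a^6\G+O(a^9)\big).
\ee
Here $\Delta_{\omega_0}\G$ is constant, and $\G\simeq-s_j^6/(6r^4)$ at the $j$-th point.

The breaking in \eqref{inner} is visible in coordinate-independent quantities. Take $s_j=1$, and label points of $\PP^2$ by unit vectors $\hat z$. At leading order the induced potential changes by $\varphi=C_{22}a^4\Phi_{22}(\hat z)$. On $\PP^2$ we have $\Delta\varphi=-8\varphi/a^2$ and $R_{i\bar j}=3g_{i\bar j}/a^2$. The scalar curvature $S=g^{i\bar j}R_{i\bar j}$ therefore changes by $-\Delta^2\varphi-3\Delta\varphi/a^2=-40\varphi/a^4$, and
\be\label{scal}
 S=\frac6{a^2}\Big(1-\frac{80\pi}{27\sqrt3}\,a^2\,\Phi_{22}(\hat z)+O(a^4)\Big).
\ee

For a $U(1)$ invariant metric the $\PP^2$ is the fixed set of an isometry, so its second fundamental form $I\!I$ vanishes. The charged term in \eqref{inner} is $w\sigma+\bar w\bar\sigma+O(|w|^3)$, with $\sigma=C_{52}a^4\Phi_{52}(1,\xi)/(1+|\xi|^2)^2$. At $w=\xi=0$ the background has $g_{\alpha\bar\beta}=a^2\delta_{\alpha\beta}$ and $g_{w\bar w}=1/(9a^4)$, and the charged term gives $\Gamma^w_{\alpha\beta}=9a^4\partial_\alpha\partial_\beta\bar\sigma$. For the unit tangent vector associated with a unit vector $v\perp\hat z$ we obtain
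\be\label{second}
 a\,|I\!I(v,v)|=\frac{80\pi}{27\sqrt3}\,a^5\,|\Phi_{52}(\hat z,\bar v)|+O(a^{6-\eta}).
\ee
Here $\bar v$ is substituted for $\bar z$ in the polynomial. The leading term vanishes identically only if $\Phi_{52}$ is divisible by $r^2$, which for a harmonic polynomial means $\Phi_{52}=0$.

If the $\PP^2$ has a fixed size in string units then $a\propto\V^{-1/6}$. In both the singular and the resolved geometry, the parameters for $SU(3)$ breaking, for its octet part, and for $U(1)$ breaking are therefore
\be\label{exponents}
 \epsilon\sim\V^{-1/3},\qquad\epsilon_{\mathbf 8}\sim\V^{-2/3},\qquad\delta\sim\V^{-5/6},
\ee
provided that $\Phi_{22}$, $\hat T$ and $\Phi_{52}$ do not vanish. We now show that this is the case in a compact example.

\subsection*{Non-vanishing of the Vevs in a Compactification}

Let $\zeta=e^{2\pi i/3}$ and $\Lambda=\ZZ[\zeta]\oplus t\,\ZZ[\zeta]\oplus t\,\ZZ[\zeta]$, with $t\geq1$. The flat orbifold $(\mathbb{C}^3/\Lambda)/\ZZ_3$ has 27 singular points, the classes of $\Lambda/\sqrt{-3}$. Let $Y$ be the space obtained by resolving all of them except the origin, with radii $s_ja$. We compute the flavons at the origin from \eqref{outer}.

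Every derivative of $\G$ of order at least four is given by the image sum
\be\label{images}
 \partial^k\G=-\frac16\sum_{y}s_y^6\,\partial^k|z-y|^{-4},\qquad y\in(\Lambda/\sqrt{-3})\setminus\Lambda .
\ee
To see this, note that for third derivatives the sum converges absolutely and has the same singularities as the left hand side. The difference is harmonic on the torus, hence constant, and one more derivative removes it.

Let $Z_{pq}(z;y)$ be the part of bidegree $(p,q)$ in the Taylor series of $|z-y|^{-4}$. It is harmonic. To first order around flat space, the passage to Bochner coordinates affects only terms with $p\leq1$ or $q\leq1$. Hence
\be\label{vev}
 \Phi_{pq}=-\frac{a^6}6\sum_ys_y^6\,Z_{pq}(z;y)+O(a^9).
\ee

Since $Z_{pq}=O(|y|^{-8})$, a lattice plane parallel to the $z^1$ axis and at distance $d$ from it contributes $O(d^{-6})$. These planes are labelled by a four-dimensional lattice with spacing of order $t$, so all the points off the axis contribute $O(t^{-6})$.

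On the axis lie the images of two singular points, with radii $s_\pm a$. They are $y=\pm\alpha e_1/\sqrt{-3}$, where $\alpha\in\ZZ[\zeta]$ and $\alpha\equiv1$ mod $\sqrt{-3}$. By scaling, $Z_{pq}(z;\tau e_1)=\tau^{-p-2}\bar\tau^{-q-2}Z_{pq}(z;e_1)$. Up to a phase, the axis therefore contributes to the sum
\be\label{axis}
 3^{(p+q+4)/2}\big(s_+^6+(-1)^{p+q}s_-^6\big)\,S_{pq}\,Z_{pq}(z;e_1),\qquad
 S_{pq}=\sum_{\alpha\equiv1}\frac1{\alpha^{p+2}\bar\alpha^{q+2}} .
\ee
Choose $s_+\neq s_-$, so that the bracket is non-zero. Expanding $|1-z^1|^{-4}$ gives $Z_{pq}(e_1;e_1)=(p+1)(q+1)\neq0$.

It remains to exclude a cancellation in $S_{pq}$. The ring $\ZZ[\zeta]$ has unique factorisation. Each prime ideal not dividing 3 has a generator $\varpi\equiv1$ mod $\sqrt{-3}$, unique up to a cube root of unity. The summand is multiplicative, and it is insensitive to such roots because $p\equiv q$ mod 3. So $S_{pq}$ is a Hecke $L$-series, with the absolutely convergent Euler product
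\be
 S_{pq}=3\prod_\varpi\big(1-\varpi^{-p-2}\bar\varpi^{-q-2}\big)^{-1}\neq0 .
\ee
Any given $\Phi_{pq}$ is thus non-zero if we take $t$ large and then $a$ small.

The same is true of the octet. With $A=|z^1|^2$ and $B=|z^2|^2+|z^3|^2$ one finds $Z_{22}(z;e_1)=3(3A^2-6AB+B^2)$. Inserting $3A^2-6AB+B^2$ in \eqref{T} gives $T=\mathrm{diag}(288,96,96)$, which has a non-zero traceless part.

Finally we leave this corner of moduli space. The Monge-Amp\`ere equation on $Y$ is polynomial in the K\"ahler class, the potential and the normalisation of the volume form. Its linearisation in the last two is invertible on H\"older spaces, once the additive constant in the potential is fixed. By the analytic implicit function theorem, the Taylor coefficients of the metric at the origin are real analytic in the class. So are $|\Phi_{pq}|^2$ and $|\hat T|^2$. The K\"ahler cone is connected, and we have shown that none of these countably many functions vanishes identically. Each therefore vanishes on a set of measure zero.

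We conclude that \emph{for almost every K\"ahler class on $Y$, the octet $\hat T$ and all the flavons in \eqref{scaling} are non-zero.} Taking $X_0=Y$ in \eqref{inner} shows that \eqref{exponents} is also attained on the smooth resolution of $T^6/\ZZ_3$.

\section{Symmetry Breaking Operators and Quark Masses}
\label{secop}

D3-branes at $\czt$ give three flavour triplets $H^i_u$, $Q^i_L$ and $U^i_R$. They have the coupling $Y_{ijk}H_u^iQ_L^jU_R^k$, with $Y_{ijk}\propto\epsilon_{ijk}$ in the non-compact limit \cite{bottomup}. We adopt the effective field theory premise of \cite{gaugelocal,source}: the couplings have an expansion in the flavon vevs, in string units, which is invariant under the isometry group. A monomial of total weight $n$ is of order $\V^{-n/6}$. By \eqref{scaling} the only non-trivial monomials below weight six are
\be\label{list}
 \Phi_{22}\quad(n=2),\qquad \Phi_{22}^2,\ \Phi_{33}\quad(n=4),\qquad\Phi_{52},\ \Phi_{25}\quad(n=5).
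\ee

A singlet linear in $\Phi_{22}$ needs at least four flavour indices from the matter fields. So neither the kinetic matrices nor the Yukawa couplings are corrected at order $\V^{-1/3}$. The lowest operator at this order is a quartic term in the K\"ahler potential, with two triplets and two conjugates coupled to the $\mathbf{27}$. For a mobile D3-brane this term is certainly present, because its kinetic term is the metric \eqref{jet}.

The Yukawa tensor contains a singlet, two octets and a decuplet. None of the single flavons in \eqref{list} is of this type, which leaves $\Phi_{22}^2$. Write $\Phi_{22}$ as a traceless tensor $\Phi^{ab}_{cd}$, symmetric in each pair of indices. Tracelessness leaves only one contraction of two such tensors into an octet, and this is $\hat T$. A decuplet formed from $\Phi$ and $\Phi'$ requires one epsilon tensor, and the only possibility is
\be
 \epsilon_{iae}\,\Phi^{ab}_{jf}\,\Phi'^{\,ef}_{kb}\quad\text{symmetrised in }i,j,k .
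\ee
This is odd under $\Phi\leftrightarrow\Phi'$, and so vanishes for $\Phi'=\Phi$. For canonically normalised fields the most general coupling is therefore
\be\label{yuk}
 Y_{ijk}=y\Big(\epsilon_{ijk}+c_H\hat T^l_i\,\epsilon_{ljk}+c_Q\hat T^l_j\,\epsilon_{ilk}+c_U\hat T^l_k\,\epsilon_{ijl}+O(\V^{-1})\Big).
\ee
The three structures sum to zero, and span the two octet operators written down in \cite{source}. Their strength is at most $\V^{-2/3}$ in place of $\V^{-1/3}$. Both are also aligned with a single Hermitian matrix, which is fixed by the curvature through \eqref{T}.

To the accuracy shown, \eqref{yuk} is $y\,\epsilon_{ijk}$ with its three indices multiplied by the matrices $1+c\,\hat T$. For any Higgs vev, the mass matrix is then an antisymmetric $3\times3$ matrix multiplied by invertible matrices. It has rank two.

To find the two non-zero masses, let $\tau$ be the $2\times2$ block of $\hat T$ orthogonal to the Higgs vev, with eigenvalues $\tau_{1,2}$. Let $\varepsilon$ be the $2\times2$ antisymmetric symbol. The identity $\tau^T\varepsilon=\varepsilon(\mathrm{tr}\,\tau-\tau)$ shows that, to first order, this block of the mass matrix is proportional to $\varepsilon\,(1+(c_U-c_Q)\tau)$. Hence
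\be\label{masses}
 \frac{m_3-m_2}{m_3}=\big|\mathrm{Re}(c_U-c_Q)\,(\tau_1-\tau_2)\big|+O(\V^{-1}),\qquad
 \frac{m_1}{m_3}=O(\V^{-1}).
\ee
For comparison, the spectrum used in \cite{source} would allow a splitting of order $\V^{-1/3}$. It also contains neutral decuplets at $l=4$, which would allow $m_1/m_3\sim\V^{-2/3}$.

\section{Discussion}

The assumption that all bulk modes have comparable strength was singled out in \cite{source} as something to be tested. We have seen that it fails for the modes outside \eqref{scaling}, which vanish. On $Y$ the remaining modes have the expected volume scaling along almost every ray in the K\"ahler cone. The answer can be different if the large volume limit is not taken along a ray. Let the torus in our example grow while the 26 blow-up cycles keep a fixed size. For large $t$ and $s_+\neq s_-$, equation \eqref{vev} then gives $\Phi_{pq}\sim\V^{-(p+q+4)/6}$, so that $\epsilon\sim\V^{-4/3}$ and $\delta\sim\V^{-11/6}$. A nearly flat bulk protects the flavour symmetry by a further factor of $1/\V$.

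Our results have some limitations. The geometric statements follow from the Ricci-flat equation alone, but section \ref{secop} also uses the effective field theory premise stated there. We have not computed $c_H$, $c_Q$ and $c_U$, so \eqref{yuk} and \eqref{masses} are upper bounds on the open string effects. Supersymmetry can restrict these further, since the K\"ahler moduli do not enter the perturbative superpotential \cite{gaugelocal}.

For cones other than $\czt$ we have proved the bound \eqref{main}, but not that it is attained. The bound concerns the unresolved singularity, and requires it to be biholomorphic to the cone. Finally, fluxes, warping and a varying axio-dilaton supply further flavons. These can break the symmetries at lower orders than the metric does.

\section{Conclusions}

We have studied isometry breaking in local models using the Ricci-flat K\"ahler metric of the compactification. Short harmonics can be removed at the non-linear level, so the long scalar harmonics of the cone control the breaking. For $\czt$ this confirms the order $\V^{-1/3}$ of $SU(3)$ breaking, but only in the $\mathbf{27}$. The octet moves from $\V^{-1/3}$ to $\V^{-2/3}$, and $U(1)$ breaking from $\V^{-1/2}$ to $\V^{-5/6}$. All three orders are attained in a compact example. The metric alone can lift the massless generation by at most $O(\V^{-1})$, so a model that needs a larger mass has to obtain it from another source.

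\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

\subsection*{The Ricci-flat metric on the resolution}

Here we prove \eqref{inner} and \eqref{outer}. Local formulae are written for a point with $s_j=1$; in general $a$ is replaced by $s_ja$. Fix $0<\eta<1$. Define a symmetric trilinear form by
\be
 \ddc u\wedge\ddc v\wedge\ddc w=[u,v,w]\,(\ddc r^2)^3 .
\ee
Then $[K_0,K_0,K_0]=[K_a,K_a,K_a]=1$, and the corresponding Laplacians are $\Delta_0=3[K_0,K_0,\cdot\,]$ and $\Delta_a=3[K_a,K_a,\cdot\,]$. The form $\omega_0^3$ extends to a smooth volume form across the divisors.

Let $r_1$ be a small fixed radius. Let $\chi$ be a cutoff supported in $r<r_1$ and equal to one for $r\leq r_1/2$. Let $\beta(r/a)$ vanish for $r\leq a$ and equal one for $r\geq2a$. Let $\rho$ equal $(r^6+a^6)^{1/6}$ near each divisor and be of order one elsewhere.

\paragraph{Inner solution.} Set $a=1$ for the moment. Put $u_0=K_1$, $P_0=r^2$, $u_2=F_{22}P_2$ and $u_5=F_{52}P_5$. At large $r$ we have $K_1=r^2-1/(6r^4)+O(r^{-10})$. Both $F_{22}$ and $F_{52}$ have the form $1+\text{const}/x+O(x^{-2}\log x)$. So for $n=0,2,5$,
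\be\label{un}
 u_n=P_n+g_n+v_n,\qquad v_n=O(r^{n-7}),
\ee
where $g_n$ is homogeneous of degree $n-4$.

We seek $u_4$ of the same form, with $\Delta_1u_4+3[u_0,u_2,u_2]=0$. If we insert $\beta P_4$ for $u_4$, the terms of degree four cancel by the orbifold equation. What remains is a term of degree $-2$, plus $O(r^{-7})$. The former is cancelled by adding $\beta g_4$, where $g_4=c\log r+\psi(\hat z)$ and $\psi$ has zero mean. This is possible because $\Box g_4=(4c+\nabla^2_{S^5}\psi)/(4r^2)$.

On a six-dimensional asymptotically locally Euclidean space, $\Delta v=f$ with $f=O(r^{-5})$ has a unique solution $v=O(r^{-3})$ (Theorem 8.3.5 of \cite{Joyce}). This supplies $v_4$, and gives \eqref{un} for $n=4$. Each step is linear in its source and $U(3)$-covariant, so $u_4$ depends on the flavons as stated after \eqref{inner}.

By construction, for $1\leq n\leq5$,
\be\label{weights}
 \sum_{i+j+k=n}[u_i,u_j,u_k]=0 ,
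\ee
and the sum equals one for $n=0$. Insert \eqref{un}. The terms $[P,P,P]$ are homogeneous of degree $n$, the terms $[P,P,g]$ are homogeneous of degree $n-6$, and the rest are $O(r^{n-9})$. Letting $r\to\infty$ shows that each of these three groups vanishes separately, apart from $[P_0,P_0,P_0]=1$.

We restore $a$ by replacing $u_n(z)$ with $a^{n+2}u_n(z/a)$. Up to additive constants,
\be
 u_n=P_n+a^6g_n+v_n,\qquad v_n=O(a^9r^{n-7})\ \text{ for }r\geq a,
\ee
and $\ddc u_n=O(\rho^n)$ everywhere. Write $g=\sum g_n$ and $v=\sum v_n$.

\paragraph{Outer solution.} The vanishing of the terms $[P,P,g]$ through weight five gives $\Delta_0g=O(1)$. We can therefore solve
\be
 \Delta_0h=\kappa-\sum_js_j^6\,\Delta_0(\chi g)
\ee
on $X_0$. The right hand side is understood pointwise, as a bounded function, and the constant $\kappa$ makes its integral vanish. By elliptic regularity $h$ is $C^{1,1-\eta}$ on the local cover. Its gradient at the fixed point vanishes by $\ZZ_3$ invariance. Thus $h-h(0)=O(r^{2-\eta})$, the derivative bounds following from Schauder estimates on annuli. The function $\G=h+\sum s_j^6\chi g$ obeys $\Delta_0\G=\kappa$ away from the blown-up points.

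\paragraph{Approximate metric.} Let $P_*=K_0-\sum P_n=O(r^8)$. Define
\be
 \tilde\omega=\begin{cases}
 \ddc\Big(\sum u_n+\beta\big(P_*+a^6(h-h(0))\big)\Big),& r\leq r_1/2,\\[3pt]
 \omega_0+\ddc(a^6\G+\chi v),& r\geq2a\text{ and in the bulk}.
 \end{cases}
\ee
The two expressions agree on the overlap. Near a divisor $\tilde\omega=\ddc K_a+O(\rho^2)$, so $\tilde\omega$ is positive if $r_1$ and $a$ are small. The term $\frac{a^2}3\log|w|^2$ in $K_a$ puts it in the class $[\omega_0]-\frac\pi3\sum a_j^2[D_j]$. We claim that
\be\label{error}
 \tilde\omega^3=(1+f)(1+\kappa a^6)\,\omega_0^3,\qquad f=O(a^9\rho^{-3-\eta}).
\ee
For $r\leq2a$, equation \eqref{weights} gives $f=O(a^{6-\eta})$. For $r\geq r_1/2$, the equation $\Delta_0\G=\kappa$ gives $f=O(a^9)$.

In between, the potential is $K_0+a^6\G+v$. The terms $[K_0,K_0,K_0]$ and $3a^6[K_0,K_0,\G]$ add up to $1+\kappa a^6$. Every other term contains a factor $v$ or at least two factors $a^6\G$. We expand these terms in their constituents, whose second derivatives have the sizes
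\be
\begin{gathered}
 P_n:\ r^n,\qquad a^6g_n:\ (a/r)^6r^n,\qquad v_n:\ (a/r)^9r^n,\\
 P_*:\ r^6,\qquad a^6h:\ (a/r)^6r^{6-\eta}.
\end{gathered}
\ee
The terms without $P_*$ or $h$ and of total weight at most five form the third group in \eqref{weights}, and cancel. All the others are $O\big((a/r)^9r^{6-\eta}\big)$. This proves \eqref{error}.

\paragraph{Exact metric.} The last step is the usual weighted perturbation argument (see for example \cite{BM}). Let $C^{k,\alpha}_\mu$ be the H\"older space of functions that are $O(\rho^\mu)$, and take $\mu=-1-\eta$. Consider the map
\be
 (\phi,c)\mapsto\Delta_{\tilde\omega}\phi-c ,\qquad C^{k+2,\alpha}_\mu\times\mathbb{R}\to C^{k,\alpha}_{\mu-2},
\ee
where $\phi$ is required to vanish at a fixed bulk point. It is invertible for each $a$. We show that its inverse is bounded uniformly as $a\to0$.

Integration bounds $c$, since $\mu-2>-6$. By Schauder estimates it then suffices to bound $\sup\rho^{-\mu}|\phi|$. If this were impossible, there would be a sequence with $a\to0$, $\sup\rho^{-\mu}|\phi|=1$ and $\Delta_{\tilde\omega}\phi\to0$ in norm. Rescale around the points where the supremum is reached. A subsequence converges to a non-zero harmonic function, bounded by the weight, on one of three spaces.
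\begin{itemize}
\item On $X_0$ with the blown-up points removed, the singularities are removable since $\mu>-4$. The function is then constant, and zero by the normalisation.
\item On the local resolution the function decays, and it vanishes by the maximum principle.
\item On the punctured cone it vanishes because no harmonic has degree in $(-4,0)$.
\end{itemize}
Each case is a contradiction.

The equation $(\tilde\omega+\ddc\phi)^3=(1+c)(1+\kappa a^6)\omega_0^3$ reads
\be
 \Delta_{\tilde\omega}\phi-c=-\frac{(1+c)f}{1+f}-N(\phi),
\ee
where $N$ contains the terms quadratic and cubic in $\ddc\phi$. By \eqref{error}, $f$ has norm $O(a^9)$ in $C^{k,\alpha}_{\mu-2}$. On a ball of radius $Ca^9$ we have $|\ddc\phi|=O(a^{6-\eta})$, so the right hand side has Lipschitz constant $O(a^{6-\eta})$. For $C$ large and $a$ small, the contraction mapping theorem gives a solution with
\be
 \phi=O(a^9\rho^{-1-\eta}).
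\ee
By Calabi's uniqueness theorem $\tilde\omega+\ddc\phi$ is the Ricci-flat metric in its class, whichever $k$ was used. Taking $\rho\sim a$ gives \eqref{inner}, and taking $\rho\sim1$ gives \eqref{outer}.

\end{document}
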